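\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fin}{\operatorname{End}_{\mathrm{fin}}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ch}{\operatorname{Ch}}

\begin{document}

\title[Higher symmetries of invariant operators]{Higher symmetries of invariant differential operators on flat parabolic geometries}
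\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetry algebra, Invariant differential operator, Parabolic geometry, Quantization, Kostant's problem.}
\subjclass[2020]{58J70, 53C18, 17B10, 17B35, 16S32}

\begin{abstract}
We study the higher symmetries of an arbitrary invariant differential operator on a flat parabolic geometry. Either infinitely many independent symmetries have the same order, or the symmetries are exactly the $\fg$-finite endomorphisms of a module attached to the operator. We give a necessary and sufficient criterion for the second alternative. For all invariant operators on line bundles over a simple $|1|$-graded geometry, equivariant quantization identifies the symmetries with explicit generalized Killing tensors. In conformal geometry, the symmetries of every invariant operator between irreducible bundles without gauge freedom are generated by conformal Killing fields. The corresponding statement fails on the Grassmannian of planes in $\mathbb{R}^5$.
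\end{abstract}

\maketitle

\section{Introduction}

A \emph{higher symmetry} of a linear differential operator $P:\Gamma(E)\to\Gamma(F)$ is a differential operator $D_1$ such that $PD_1=D_2P$ for some $D_2$. Modulo the trivial symmetries $DP$, these operators form an algebra $\cA_P$, which acts on $\ker P$. If $P$ is invariant under a Lie algebra $\fg$, the Lie derivatives define a morphism $\U(\fg)\to\cA_P$ from the enveloping algebra. One would like to compute $\cA_P$ and to know when this morphism is onto.

Eastwood solved both problems for the Laplacian \cite{Eas05}. Its conformal powers were treated by Eastwood and Leistner \cite{EL08} and by Gover and \v{S}ilhan \cite{GS12}. Michel \cite{Mic14} proved that the conformally equivariant quantization maps the $s$-generalized conformal Killing tensors with $s<\ell$ isomorphically onto the symmetries of the $\ell$-th power. He also proposed to treat other $|1|$-graded geometries and other bundles. Levasseur and Stafford \cite{LS17} later gave an algebraic proof that these symmetries come from $\U(\fg)$. Classifications are known for some further operators, among them the Dirac operator \cite{Mic12}, the massless field equations in dimension four \cite{PA08} and the CR sub-Laplacian \cite{Vla12}.

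In this paper, $P$ is any invariant operator on any flat parabolic geometry. It is dual to a morphism of generalized Verma modules, whose cokernel we denote by $M$. We say that $P$ is \emph{of finite symmetry type} if its symmetries of each order form a finite-dimensional space. We obtain four results.

First, $P$ is of finite symmetry type if and only if $\cA_P$ is the opposite of the algebra of $\fg$-finite endomorphisms of $M$. This is decided by one algebraic condition for each crossed simple root (Theorem \ref{main}). For simple $|1|$-graded geometries, the condition says that $P$ has no gauge freedom and that $M$ is pure (Corollary \ref{maximal}).

Second, the main theorem of \cite{Mic14} holds for every invariant operator on a line bundle over a simple $|1|$-graded geometry (Theorem \ref{scalar}). This covers all the powers of the determinant operator of a simple Jordan algebra, as well as overdetermined systems. The symmetries of all the CR invariant powers of the sub-Laplacian, in dimension at least five, also come from $\U(\fg)$ (Proposition \ref{CR}).

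Third, in conformal geometry of dimension $n\geq3$, the morphism $\U(\fg)\to\cA_P$ is onto for every invariant operator between irreducible bundles without gauge freedom (Theorem \ref{conformal}). For the determined ones, such as the powers of the Dirac operator, we compute $\cA_P$ as a $\fg$-module. For operators with gauge freedom, surjectivity holds on gauge invariant quantities, except possibly for one family.

Fourth, surjectivity fails in general, even for a first order operator of finite symmetry type between irreducible bundles over a $|1|$-graded geometry (Theorem \ref{counter}). So the $\fg$-finite endomorphisms in the first result cannot be replaced by a quotient of $\U(\fg)$.

The module $M$, and the symmetries that $\U(\fg)$ defines through it, appear in the work of Shaynkman, Tipunin and Vasiliev \cite{STV06}. The closest precedent of our first result is Joseph's theorem \cite{Jos88}, which identifies the endomorphisms of a rigid simple highest weight module that are finite under a nilradical with the $\fg$-finite ones. In our terms, it concerns symmetries with polynomial coefficients when $M$ is simple. We do not use it, and we need neither restriction. The counterexample is inspired by the negative answers to Kostant's problem in \cite{MS23}. Curved geometries are not considered here.

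Section 2 expresses symmetries as functions with values in $\End_\C(M)$. Section 3 contains the classification theorem and its geometric form. Section 4 computes the algebras in the cases listed above and ends with the counterexample.

\section{Parabolic geometry of differential operators and of their symmetries}

This section fixes the notation and translates the symmetry equation into the language of generalized Verma modules. Sections and operators have smooth complex coefficients, and operators have finite order.

\subsection{Basic definitions}
Let $\fg$ be the complexification of a real semisimple Lie algebra with a parabolic subalgebra, and let $\fg=\bigoplus_i\fg_i$ be the associated grading. We set $\fp=\fg_{\geq0}$, $\fp_+=\fg_{>0}$ and $\fu=\fg_{<0}$. We write $G_0$ for the connected group of automorphisms generated by $\fg_0$. The Killing form $\langle\cdot,\cdot\rangle$ identifies $\fp_+$ with $\fu^*$, and $\fg_1$ with the space of characters of $\fu$. A simple root $\alpha$ is \emph{crossed} if its root vector $e_\alpha$ lies in $\fg_1$. These $e_\alpha$ are the lowest weight vectors of the $\fg_0$-module $\fg_1$. The geometry is $|1|$-graded if $\fu=\fg_{-1}$.

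A flat geometry of this type is locally isomorphic to the big cell, which is the simply connected nilpotent group $N=\exp\fu_{\mathbb R}$ with identity $o$. We work on a nonempty connected open set $\Omega\subset N$. For $u\in\U(\fu)$, we denote by $R_u$ the corresponding left invariant operator on $N$.

A homogeneous bundle is given by a finite-dimensional $\fp$-module $E$ which is semisimple over $\fg_0$. Its sections are the smooth functions $\Omega\to E$. We put
\[
M(E)=\U(\fg)\otimes_{\U(\fp)}E^*\simeq\U(\fu)\otimes E^*.
\]
This module lies in the parabolic category $\cO^\fp$, see \cite{Hum08}. The objects of $\cO^\fp$ have finite length and are finitely generated over $\U(\fu)$. We grade them by the eigenvalues of the grading element, shifted so as to be integers.

\subsection{Differential operators}
For $v=u\otimes\varepsilon\in M(E)$ and a section $\sigma$, set $R_v\sigma=R_u(\varepsilon\circ\sigma)$. A differential operator $D$ from $E$ to $F$ defines a function $\hat D:\Omega\to\Hom_\C(M(F),M(E))$ by
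\[
R_v(D\sigma)(x)=(R_{\hat D(x)v}\sigma)(x).
\]
This function is \emph{smooth}, by which we mean that each $\hat D(\cdot)v$ is a smooth function with values in a finite-dimensional subspace. Applying $R_X$ to the definition gives
\begin{equation}\label{flat}
R_X\hat D=\hat D X-X\hat D,\qquad X\in\fu.
\end{equation}
The restriction of $\hat D$ to $F^*$ is the list of coefficients of $D$. It can be prescribed freely, and it determines $\hat D$ through \eqref{flat}. We have $\widehat{D'D}=\hat D\hat D'$.

The Lie derivative $\cL_Y$ along $Y\in\fg$ satisfies $\hat\cL_Y(x)=-\mathrm{Ad}(x^{-1})Y$. An operator $P$ is invariant exactly when $\hat P$ is a constant morphism of $\fg$-modules, see \cite{ER87}. The \emph{module of $P$} is then
\[
M=\operatorname{coker}\big(\hat P:M(F)\to M(E)\big).
\]
Every object of $\cO^\fp$ is the module of some invariant operator. We write $\pi:M(E)\to M$ for the projection, and $M_k$ for the image of $\U_k(\fu)\otimes E^*$. Each $M_k$ is a $\fp$-module.

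\subsection{Higher symmetries}
Let $P$ be invariant. We denote by $\cA_P$ its algebra of higher symmetries over $\Omega$, and by $\cA_{P,k}$ the space of classes of symmetries of order at most $k$.

\begin{lem}\label{functions}
The opposite algebra of $\cA_P$ is the algebra of smooth functions $\varphi:\Omega\to\End_\C(M)$ such that
\begin{equation}\label{sym}
R_X\varphi=\varphi X-X\varphi,\qquad X\in\fu.
\end{equation}
\end{lem}
\begin{proof}
An operator $D$ with source $E$ factors as $D'P$ if and only if $\pi\hat D=0$. Indeed, in that case a linear section of $\hat P$ over its image provides the coefficients of $D'$. Hence $D_1$ is a symmetry if and only if $\pi\hat D_1\hat P=0$, that is, if and only if $\hat D_1$ descends to $M$. It is trivial if and only if the induced function vanishes.

Conversely, given $\varphi$, lift $\varphi\pi|_{E^*}$ to the coefficients of an operator $D$. The functions $\pi\hat D$ and $\varphi\pi$ satisfy the same equation and agree on $E^*$, so they are equal.
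\end{proof}

Let $\Fin(M)$ be the algebra of linear endomorphisms of $M$ which generate a finite-dimensional $\fg$-module under the commutator. The group $N$ acts on it by automorphisms. For $\varphi_0\in\Fin(M)$, the polynomial function $x\mapsto x^{-1}\cdot\varphi_0$ satisfies \eqref{sym}. We obtain an injective $\fg$-equivariant morphism of algebras
\[
\iota:\Fin(M)^{\mathrm{op}}\longrightarrow\cA_P .
\]
It sends $Y\in\fg$ to $-\cL_Y$. So the image of $\U(\fg)$ in $\Fin(M)$ corresponds to the subalgebra generated by the Lie derivatives.

\subsection{Characteristic varieties}\label{char}
Let $\Ch(M)\subset\fp_+$ be the support of the module $\operatorname{gr}M=\bigoplus M_k/M_{k-1}$ over $S(\fu)=\C[\fp_+]$. It is a cone which depends only on $M$, and it is stable under the connected group with Lie algebra $\fp$. Its dimension is the Gelfand--Kirillov dimension of $M$.

\begin{defi}
The module $M$ is \emph{pure} if $\dim\Ch(L)=\dim\Ch(M)$ for all its nonzero $\fg$-submodules $L$. The operator $P$ has \emph{gauge freedom} if $\Ch(M)=\fp_+$. It is \emph{determined} if $\dim E=\dim F$ and $\hat P$ is injective.
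\end{defi}

In the $|1|$-graded case, $P$ has constant coefficients. It has gauge freedom if and only if its total symbol is nowhere injective. It is determined if and only if this symbol is a square matrix with nonzero determinant.

If moreover $\fg$ is simple, the closures of the $G_0$-orbits in $\fg_1$ are the rank varieties
\[
\{0\}=Y_0\subset Y_1\subset\dots\subset Y_r=\fg_1 .
\]
Here $Y_1$ is the closure of $G_0e_\alpha$, and $Y_i+Y_1=Y_{i+1}$ for $i<r$. In conformal geometry, $r=2$ and $Y_1$ is the null cone.

\section{Classification of the higher symmetries of invariant operators}

We prove here the classification theorem. As in \cite{Mic14}, symmetries are viewed as the solutions of an auxiliary invariant operator. We do not compute that operator, but look for its exponential solutions.

\subsection{Solutions of an invariant operator}
For $\psi\in\fg_1$, let $\chi_\psi$ be the character $\exp X\mapsto e^{\langle\psi,X\rangle}$ of $N$. The following lemma is a variant of the classical finite type criteria for overdetermined systems.

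\begin{lem}\label{solutions}
Let $Q$ be the module of an invariant operator $P'$ with source $W$.
\begin{enumerate}
\item If $\dim Q<\infty$, the solutions of $P'$ on $\Omega$ form a finite-dimensional space and extend to polynomial solutions on $N$.
\item If $\dim Q=\infty$, there is a crossed root $\alpha$ such that $P'$ has a solution $\chi_{te_\alpha}w_t$, with $0\neq w_t\in W$, for every $t\in\C$.
\end{enumerate}
\end{lem}
\begin{proof}
The jet $j(x):v\mapsto R_v\sigma(x)$ of a solution $\sigma$ lies in $Q^*$ and satisfies $R_Xj=j\circ X$. If $\dim Q<\infty$, then $\fu$ acts nilpotently on $Q$ and $j(x)=j(x_0)\circ(x_0^{-1}x)$. This proves (1).

For (2), we first show that $\dim Q/[\fu,\fu]Q<\infty$ implies $\dim Q<\infty$. We prove this for every negatively graded Lie algebra $\fu$ of finite dimension and every finitely generated graded module $Q$, by induction on $\dim[\fu,\fu]$. If $[\fu,\fu]\neq0$, choose in it a nonzero homogeneous element $Z$ which is central in $\fu$. The induction hypothesis for $\fu/\C Z$ gives $\dim Q/ZQ<\infty$. By the graded Nakayama lemma, $Q$ is finitely generated over $\C[Z]$. Now $Z$ is a sum of commutators, so its trace on $Q\otimes_{\C[Z]}\C(Z)$ vanishes. This trace is $Z$ times the dimension. Hence $Q$ is a torsion $\C[Z]$-module, and $\dim Q<\infty$.

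So if $\dim Q=\infty$, the $\C[\fg_1]$-module $Q/[\fu,\fu]Q$ has a support different from $\{0\}$. This support is a closed $G_0$-stable cone. By Borel's fixed point theorem, it contains a line $\C e_\alpha$ with $\alpha$ crossed. For each $\psi$ on this line, there is a nonzero $j\in Q^*$ with $j\circ X=\langle\psi,X\rangle j$ for all $X\in\fu$. Then $\chi_\psi\, j|_{W^*}$ is a nonzero solution.
\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{main}
Let $P$ be an invariant operator between homogeneous bundles on a flat parabolic geometry, and let $M$ be its module. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $P$ is of finite symmetry type: $\dim\cA_{P,k}<\infty$ for all $k$.
\item[(b)] The map $\iota:\Fin(M)^{\mathrm{op}}\to\cA_P$ is an isomorphism.
\item[(c)] For every crossed root $\alpha$, the only $\varphi_0\in\End_\C(M)$ such that
\begin{equation}\label{twist}
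\varphi_0X-X\varphi_0=\langle e_\alpha,X\rangle\,\varphi_0\qquad\text{for all }X\in\fu
\end{equation}
is $\varphi_0=0$.
\end{enumerate}
In particular, these conditions do not depend on $\Omega$.
\end{thm}
\begin{proof}
Through $D\mapsto\pi\hat D|_{E^*}$, the operators of order at most $k$ on $E$, modulo the trivial symmetries, are the sections of the homogeneous bundle $\Hom(E^*,M_k)$. The commutator with $\cL_Y$ becomes the Lie derivative of this bundle. If $P$ has order $p$, the map $D\mapsto PD$ therefore induces an invariant differential operator
\[
\Gamma\big(\Hom(E^*,M_k)\big)\longrightarrow\Gamma\big(\Hom(F^*,M_{k+p})\big)
\]
with kernel $\cA_{P,k}$. Let $Q_k$ be its module. We show that (a), (b) and (c) all hold if every $Q_k$ is finite-dimensional, and that they all fail otherwise.

Suppose that every $Q_k$ is finite-dimensional. By Lemma \ref{solutions}, (a) holds and every symmetry $\varphi$ extends polynomially to $N$. Evaluation at $o$ is $\fg$-equivariant, so it maps $\cA_{P,k}$ onto a finite-dimensional $\fg$-submodule of $\End_\C(M)$. Thus $\varphi(o)\in\Fin(M)$. The polynomial functions $\varphi$ and $\iota(\varphi(o))$ satisfy \eqref{sym} and agree at $o$. They have the same Taylor series, so they are equal, and (b) holds. A nonzero solution of \eqref{twist} would give the symmetry $\chi_{e_\alpha}\varphi_0$, which is not polynomial. Hence (c) holds.

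Suppose that some $Q_k$ is infinite-dimensional. Lemma \ref{solutions} gives symmetries $\chi_{te_\alpha}w_t\in\cA_{P,k}$ for all $t\in\C$. They are linearly independent, and they are not polynomial for $t\neq0$. So (a) and (b) fail. Let $\varphi$ be the function attached to the symmetry with $t=1$. By \eqref{sym},
\begin{equation}\label{recursion}
\varphi Xv=(X+R_X)\varphi v,\qquad X\in\fu,\ v\in M.
\end{equation}
An induction on the degree of $v$ gives $\varphi=\chi_{e_\alpha}\varphi_0$ with $\varphi_0$ constant and nonzero. Then \eqref{sym} becomes \eqref{twist}, and (c) fails.
\end{proof}

\subsection{A geometric criterion}
Condition (c) can be tested on characteristic varieties. The tool is the Kazhdan filtration, which comes from the theory of Whittaker vectors \cite{Kos78}.

\begin{thm}\label{criterion}
If \eqref{twist} has a nonzero solution, then $M$ has a simple $\fg$-submodule $L$ such that
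\begin{equation}\label{cylinder}
\Ch(L)+\C e_\alpha\subset\Ch(M).
\end{equation}
In the $|1|$-graded case, the converse holds.
\end{thm}
\begin{proof}
Filter $\U(\fu)$ by giving $\fg_{-i}$ the degree $1-i$. The Rees algebra is the homogenized enveloping algebra of $\fu$, hence it is Noetherian. The associated graded algebra is $S(\fu)$. For a finitely generated $\U(\fu)$-module $A$, let $\Ch'(A)\subset\fp_+$ be the support of the graded module of a good filtration. Two good filtrations differ by a bounded shift. So, as usual, $\Ch'(A)$ is independent of the choice, and in a short exact sequence the variety of the middle term is the union of the other two.

If $A\in\cO^\fp$, then $\Ch'(A)=\Ch(A)$. Indeed, let $A_k^{(i)}$ be the component of degree $-i$ of $A_k$. The spaces $\bigoplus_iA^{(i)}_{j+i}$, for $j\in\mathbb Z$, form a good filtration for the new degrees, with the same graded $S(\fu)$-module as $(A_k)$.

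Let $M'$ be the space $M$ on which $X\in\fu$ acts by $X-\langle e_\alpha,X\rangle$. The character $e_\alpha$ vanishes on $\fg_{-i}$ for $i\geq2$, and $\fg_{-1}$ has degree zero. So this twist preserves the new filtration of $\U(\fu)$ and acts on $\fp_+$ by a translation. Therefore
\[
\Ch'(M')=\Ch(M)-e_\alpha .
\]

A solution $\varphi_0\neq0$ of \eqref{twist} is a morphism of $\fu$-modules $M'\to M$. Consider the nonzero $\fg$-submodule $A=\U(\fg)\varphi_0(M')$ of $M$. Since $M$ is Noetherian over $\U(\fu)$, we have $A=\U_j(\fg)\varphi_0(M')$ for some $j$. Thus $A$ is a quotient of the $\fu$-module $\U_j(\fg)\otimes M'$, where $\fu$ acts on $\U_j(\fg)$ by the adjoint action. This action is nilpotent, so the tensor product has a finite filtration with quotients $M'$. We get
\[
\Ch(A)=\Ch'(A)\subset\Ch(M)-e_\alpha .
\]
Take a simple submodule $L$ of $A$. As $\Ch(L)$ and $\Ch(M)$ are closed cones, \eqref{cylinder} follows.

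Conversely, let $\fu$ be abelian and assume \eqref{cylinder}. Then $\Ch(L)$ is the support of the $S(\fu)$-module $L$. Any of its components is an associated prime of $M$ and lies in the support of $M'$. Since $\operatorname{Ass}\Hom_{S(\fu)}(M',M)=\operatorname{Supp}M'\cap\operatorname{Ass}M$, there is a nonzero morphism $M'\to M$.
\end{proof}

\begin{lem}\label{determined}
If $P$ is determined, then $\Ch(L)$ has codimension one for every nonzero submodule $L$ of $M$.
\end{lem}
\begin{proof}
The $\U(\fu)$-module $M$ is the quotient of a free module by a free submodule of the same rank. So it is a torsion module, and $\Ch(M)\neq\fp_+$. Recall that $\operatorname{Ext}^i_{\U(\fu)}(L,\U(\fu))=0$ for $i<\operatorname{codim}\Ch(L)$ \cite{Bjo79}. If this codimension is at least two, the exact sequence $0\to M(F)\to M(E)\to M\to0$ gives $\Hom_\fu(L,M)=0$, hence $L=0$.
\end{proof}

\begin{cor}\label{maximal}
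Let $\fg$ be simple and $\fp$ be a maximal parabolic subalgebra. If $P$ has no gauge freedom and $M$ is pure, for instance if $P$ is determined, then $P$ is of finite symmetry type. In the $|1|$-graded case, these two conditions are also necessary.
\end{cor}
\begin{proof}
Assume that $M$ is pure and that \eqref{cylinder} holds. Let $Y$ be a component of $\Ch(L)$ of dimension $\dim\Ch(M)$. The irreducible set $Y+\C e_\alpha$ lies in $\Ch(M)$, so it equals $Y$. The vectors $\eta$ with $Y+\C\eta=Y$ form a $\fp$-submodule of $\fp_+$. It contains $e_\alpha$, which generates $\fp_+$ because $\fp$ is maximal. Thus $Y=\fp_+$, and $P$ has gauge freedom. Theorems \ref{main} and \ref{criterion} give the first assertion.

In the $|1|$-graded case, write $\Ch(M)=Y_j$. If $j=r$, every simple submodule satisfies \eqref{cylinder}. If $M$ is not pure, some simple submodule has $\Ch(L)=Y_i$ with $i<j$, and $Y_i+\C e_\alpha\subset Y_{i+1}\subset Y_j$. In both cases, Theorem \ref{criterion} shows that (c) fails.
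\end{proof}

\subsection{Operators which are not of finite symmetry type}
Let $\fg$ be simple and $|1|$-graded. For $0\leq i<r$, let $M^{(i)}$ be the set of elements of $M$ killed by a power of the ideal of $Y_i$, and put $M^{(-1)}=0$. The last term $tM=M^{(r-1)}$ is the torsion submodule of $M$ over $S(\fu)$. It consists of the \emph{gauge invariant quantities}: these are the $v$ such that $R_v\circ G=0$ for every constant coefficient operator $G$ with $PG=0$.

\begin{prop}\label{layers}
Every higher symmetry of $P$ preserves each $M^{(i)}$. On $M^{(i)}/M^{(i-1)}$, it induces a function $x\mapsto x^{-1}\cdot\varphi_0$ with $\varphi_0\in\Fin(M^{(i)}/M^{(i-1)})$.
\end{prop}
\begin{proof}
Let $v\in M^{(i)}$. Suppose that the class of $\varphi v$ in $M/M^{(i)}$ is a nonzero function, and let $a$ be its homogeneous component of lowest degree. Let $f$ be a homogeneous element of a high power of the ideal of $Y_i$. By \eqref{recursion}, we have $0=\varphi fv=f(X+R_X)\varphi v$, and the lowest component of this equation is $fa=0$. This is impossible, as no nonzero element of $M/M^{(i)}$ is killed by a power of that ideal.

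So $M^{(i)}$ is preserved by all symmetries, in particular by $\fg$. The quotient $M^{(i)}/M^{(i-1)}$ is zero, or pure with characteristic variety $Y_i\neq\fg_1$. It is the module of an invariant operator, to which we apply Lemma \ref{functions}, Corollary \ref{maximal} and Theorem \ref{main}.
\end{proof}

\section{Algebras of symmetries: quantization and generation by $\fg$}

We now compute $\cA_P$ for several classes of operators, and decide whether it is generated by the Lie derivatives.

\subsection{Operators on line bundles}
Let $\fg$ be simple and $|1|$-graded. We recall two results from \cite{FK90}.

The algebra $S=S(\fu)$ is the direct sum of pairwise non-isomorphic simple $\fg_0$-modules $S_\bm$, indexed by the partitions $\bm=(m_1\geq\dots\geq m_r\geq0)$. A highest weight vector of $S_\bm$ is
\[
f^\bm=f_1^{m_1-m_2}f_2^{m_2-m_3}\cdots f_r^{m_r},
\]
where the minor $f_j$ has degree $j$ and vanishes on $Y_{j-1}$ but not on $Y_j$. We put $f_0=1$ and
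\[
I_{j,\ell}=\bigoplus_{m_j\geq\ell}S_\bm .
\]

If $E$ is a line bundle, then $M(E)\simeq S$. The line bundles are parametrized by $\nu\in\C$ so that the following holds, for a positive integer $d$ depending only on the geometry. Let $j_1<\dots<j_t$ be the indices $j\leq r$ for which $\ell_j=1-\nu+(j-1)d/2$ is a positive integer. Then
\begin{equation}\label{FK}
S\supset I_{j_1,\ell_{j_1}}\supset\dots\supset I_{j_t,\ell_{j_t}}\supset0
\end{equation}
is a composition series of $M(E)$. This is the dual form of \cite[Theorem 5.3]{FK90}.

Each $S_\bm$ defines an irreducible bundle of symmetric tensors. Let $\cK_\bm$ be the space of its $\fg$-finite sections, which we call \emph{generalized Killing tensors}, and let $\cK=\bigoplus_\bm\cK_\bm$.

\begin{lem}\label{Killing}
The $\cK_\bm$ are pairwise non-isomorphic simple $\fg$-modules, and the natural map $S(\fg)\to\cK$ is onto. For each line bundle $E$, there is a unique $\fg$-equivariant map $\cQ^E$ from $\cK$ to the operators on $E$ which is a right inverse of the principal symbol on homogeneous elements. Moreover, $\cQ^E(K)=\cL_u$ for an element $u\in\U(\fg)$ which depends only on $K$.
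\end{lem}
\begin{proof}
Let $V$ be a simple finite-dimensional $\fg$-module. A morphism from $V$ to the sections of $S_\bm$ has polynomial values, so it is determined by evaluation at $o$. This evaluation is a $\fg_0$-morphism $V/\fg_1V\to S_\bm$. The module $V/\fg_1V$ is simple and determines $V$. Hence $\cK_\bm$ is zero or simple, and it determines $\bm$ if it is nonzero. The image of $S(\fg)$ is $\fg$-finite and contains all the constant sections, which are polynomials in the translations. This proves the first two assertions.

Choose a graded equivariant section $\cK\to S(\fg)$. Composing it with the symmetrization map and with the Lie derivative defines $\cQ^E$. If two such maps differed on $\cK_\bm$, the leading symbol of their difference would embed $\cK_\bm$ into a sum of modules $\cK_{\bm'}$ of lower degree, which is impossible.
\end{proof}

By uniqueness, $\cQ^E$ is the restriction to $\cK$ of the equivariant quantization of \cite{DLO99,BM06,CS10}.

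\begin{thm}\label{scalar}
Let $P\neq0$ be an invariant operator from a line bundle $E$ to any homogeneous bundle $F$, with $M\neq0$. Then $M=S/I_{j,\ell}$ for some $1\leq j\leq r$ and $\ell\geq1$, and every such pair occurs. The quantization induces an isomorphism of $\fg$-modules
\[
\cQ^E:\bigoplus_{m_j<\ell}\cK_\bm\longrightarrow\cA_P .
\]
In particular, $\cA_P$ is a quotient of $\U(\fg)$. If $F$ is a line bundle, then $P\cQ^E(K)=\cQ^F(K)P$ for all $K\in\cK$.
\end{thm}
\begin{proof}
Since $S$ is multiplicity free, a $\fg$-submodule $I$ is the sum of the $S_\bm$ belonging to some set of composition factors of \eqref{FK}. If this set contains the top factor, then $I=S$. If it contains the factor with index $j_i$ and $i<t$, then $I$ contains $f_{j_i}^{\ell_{j_i}}$. It then contains the product of this element with $f_{j_{i+1}}^{\ell_{j_{i+1}}}$, which belongs to the next factor. So the only submodules are those in \eqref{FK}, and $M=S/I_{j,\ell}$. Every pair occurs, since we can choose $\nu$ with $\ell_j=\ell$.

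As $f_j^\ell\in I_{j,\ell}$, we have $\Ch(M)\subset Y_{j-1}$. A nonzero submodule of $M$ contains some $f^\bm$ with $m_j<\ell$, and no power of $f_{j-1}$ kills this vector in $M$. So the characteristic variety of the submodule is $Y_{j-1}$. By Corollary \ref{maximal}, $P$ is of finite symmetry type.

The principal symbol embeds the finite-dimensional module $\cA_{P,k}/\cA_{P,k-1}$ into the sections of $\Hom(E^*,M_k/M_{k-1})$. This bundle is the sum of the $S_\bm$ of degree $k$ with $m_j<\ell$. So the image lies in the sum of the corresponding $\cK_\bm$. Every element $K$ of that sum is the symbol of $\cQ^E(K)$, which is a symmetry by Lemma \ref{Killing}. The isomorphism follows by induction on $k$. The last assertion is the identity $P\cL_u=\cL_uP$.
\end{proof}

\begin{rmk}
In conformal geometry, $\cK_{(k-s,s)}$ is the space of $s$-generalized conformal Killing $k$-tensors, and the case $j=2$ is the main theorem of \cite{Mic14}. If $\fg_1$ is a Jordan algebra, the case $j=r$ is the operator $\det(\partial)^\ell$. After a Fourier transform, the theorem says that the ring of differential operators on $S/I_{j,\ell}$ is a quotient of $\U(\fg)$. For reduced rank varieties, that is for $\ell=1$, this goes back to \cite{LS89,Jos92}. For powers of a quadric, it is proved in \cite{LS17}.
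\end{rmk}

The same argument works in CR geometry, once it is combined with a vanishing theorem.

\begin{prop}\label{CR}
Let $P$ be a CR invariant power of the sub-Laplacian \cite{GG05} on a flat CR manifold of dimension $2n+1\geq5$. Then $P$ is of finite symmetry type and $\U(\fg)\to\cA_P$ is onto.
\end{prop}
\begin{proof}
Here $\fg=\mathfrak{sl}_{n+2}$. The principal symbol of $P$ is $q^\ell$, where $q$ is a nondegenerate quadratic form on $\fg_1\simeq\fp_+/\fg_2$. So $\operatorname{gr}M=S(\fu)/(q^\ell)$, and $\Ch(M)$ is an irreducible hypersurface which is not invariant under translation by any $e_\alpha$. By Lemma \ref{determined}, all nonzero submodules have this characteristic variety. Theorems \ref{main} and \ref{criterion} give the first assertion.

The symbol of an element of $\cA_{P,k}$ is $\fg$-finite. By Frobenius reciprocity, it extends to a regular section of $S^kT/(S^{k-2\ell}T\otimes\Lambda)$ on the complex flag variety. Here $T$ is the tangent bundle and $\Lambda$ is the line bundle spanned by $q^\ell$. This $\Lambda$ is the $\ell$-th power of the contact line bundle, so it is ample. By Broer's vanishing theorem \cite{Bro93}, $H^1(S^{k-2\ell}T\otimes\Lambda)=0$. The symbol therefore lifts to $H^0(S^kT)$. In type $A$, this space is a quotient of $S^k(\fg)$, because the moment map is birational onto a normal variety \cite{KP79}. We subtract an element of $\U_k(\fg)$ and conclude by induction on $k$.
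\end{proof}

\subsection{Kostant's problem}\label{Kostant}
By Theorem \ref{main}, generation by $\fg$ is an instance of Kostant's problem, which asks whether $\U(\fg)\to\Fin(M)$ is onto. See \cite{Maz23} for a survey, and \cite{Jan83,Hum08} for the following tools.

Fix a dominant integral weight $\lambda$, and let $L_w$ be the simple module with highest weight $w\cdot\lambda$. For a simple reflection $s$, let $T_s$ be the translation to the $s$-wall, and let $\theta_s$ be the self-adjoint wall-crossing functor. They kill $L_w$ if and only if $ws>w$. If $w$ is a minimal coset representative for $\fp$, let $\Delta_w$ be the generalized Verma module with head $L_w$. If $ws$ is also a minimal representative, then $T_s\Delta_w\simeq T_s\Delta_{ws}$ is a generalized Verma module. Otherwise $T_s\Delta_w=0$. We also use two known results.
\begin{enumerate}
\item[(K1)] The map $\U(\fg)\to\Fin(M)$ is onto if $M$ is a quotient of a Verma module whose highest weight is maximal in its linkage class \cite[6.9]{Jan83}.
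\item[(K2)] In types $A$ and $D$, the least positive Gelfand--Kirillov dimension of the $L_w$ is $\delta=\frac12\dim\cO_{\min}$, where $\cO_{\min}$ is the minimal nilpotent orbit. It is attained exactly when $w\neq e$ has a unique reduced expression \cite{BV82,Lus83}, see also \cite{BJW26}.
\end{enumerate}
The next lemma may be known to specialists.

\begin{lem}\label{small}
Let $\fg$ be simple of type $A$ or $D$. Let $L$ be a simple module with integral highest weight and Gelfand--Kirillov dimension $\delta$. Then $\U(\fg)\to\Fin(L)$ is onto.
\end{lem}
\begin{proof}
Suppose first that $L=L_w$, and let $s$ be the last letter of the reduced expression of $w$. The composition factors of the bimodule $\Fin(L)$ are among the simple Harish-Chandra bimodules $X_x$, indexed by the Weyl group. The left annihilator of $X_x$ is $\Ann L_x$. Its multiplicity is $\dim\Hom_\fg(\theta_xL,L)$, where $\theta_x$ is the indecomposable projective functor indexed by $x$ \cite{BG80}, \cite[Kapitel 6]{Jan83}.

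Let $X_x$ occur, with $x\neq e$. Then $\Ann L_x\supset\Ann L$, so $x$ has a unique reduced expression by (K2). In this expression, consecutive letters are adjacent in the Dynkin diagram and no factor $tt't$ occurs. It is thus a path without backtracking in a tree. The functor $\theta_x$ is a direct summand of the composition of the wall-crossing functors along this path. By adjunction, neither of the two extreme functors kills $L$. So the path begins and ends at $s$, and $x=s$.

The spaces $\Hom_\fg(L,L)$ and $\Hom_\fg(\theta_sL,L)=\End_\fg(T_sL)$ have dimension one. Hence $\Fin(L)$ has length at most two. Its sub-bimodule $\U(\fg)/\Ann L$ has length at least two, since $\Ann L$ is strictly contained in $\Ann L_e$. So they are equal.

In the singular case, $L=TL_w$ for a translation $T$ to the walls and a module $L_w$ of the same Gelfand--Kirillov dimension. Translation on both sides is an exact functor on bimodules, which sends $\Fin(A)$ to $\Fin(TA)$. Let $Z$ be the Verma module with highest weight $\lambda$. By (K1) and the regular case, there is a surjection
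\[
\Fin(Z)=\U(\fg)/\Ann Z\longrightarrow\Fin(L_w).
\]
Translating it gives a surjection $\Fin(TZ)\to\Fin(L)$. By (K1), the source is generated by the identity. The image of the identity commutes with $\fg$, so it is a scalar. The result follows.
\end{proof}

\subsection{Conformally invariant operators}
Let $\fg=\mathfrak{so}_{n+2}$ with $n\geq3$, and let $m=\lfloor n/2\rfloor$. For $E$ irreducible, we write the highest weight of $M(E)$ plus $\rho$ as $(a\,|\,b)$, with $b=(b_1,\dots,b_m)$. Up to scalars, the conformally invariant operators of positive order between irreducible bundles are the following \cite{BC85,ER87}.
\begin{enumerate}
\item[(i)] For $n$ odd, $2a$ a positive integer and $a-b_1\notin\mathbb Z$, an operator $(a\,|\,b)\to(-a\,|\,b)$.
\item[(ii)] For $n$ even and $a=|b_i|>0$ for some $i$, an operator from $(a\,|\,b)$ to $(-a\,|\,b_1,\dots,b_{m-1},-b_m)$.
\item[(iii)] For each dominant integral $\lambda$, the operators $E_k\to E_{k+1}$ of the Bernstein--Gelfand--Gelfand resolution \cite{Lep77} and, for $n$ even, the long operators $E_k\to E_{n-k}$ with $k<m$.
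\end{enumerate}
In (iii), $M(E_k)=\Delta_{w_k}$, where $w_k$ is the minimal coset representative of length $k$, for $0\leq k\leq n$. For $n$ even there are two representatives $w_m^\pm$ of length $m$, and two bundles $E_m^\pm$. The long operators $E_{m-1}\to E_{m+1}$ are said to be of \emph{Maxwell type}. They include the Maxwell operator on potentials in dimension four.

\begin{thm}\label{conformal}
Let $P:\Gamma(E)\to\Gamma(F)$ be any operator of this list.
\begin{enumerate}
\item If $P$ has no gauge freedom, then it is of finite symmetry type and $\U(\fg)\to\cA_P$ is onto.
\item The operators {\rm(i)}, {\rm(ii)} and $E_0\to E_n$ are determined. For these, the multiplicity in $\cA_P$ of a simple finite-dimensional $\fg$-module $V$ is
\[
\dim\Hom_{\fg_0}\big(V,\End E\big)-\dim\Hom_{\fg_0}\big(V,\Hom(F,E)\big).
\]
\item If $P$ has gauge freedom and is not of Maxwell type, then every higher symmetry agrees on the gauge invariant quantities $tM$ with an element of $\U(\fg)$.
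\end{enumerate}
\end{thm}
\begin{proof}
We begin with (2). Among the highest weights of $\cO^\fp$ in their linkage class, that of $M(E)$ is maximal and that of $M(F)$ is minimal. So $M(E)$ is projective in $\cO^\fp$, its head occurs in no other generalized Verma module, and $M(F)$ is simple. Thus $\hat P$ is injective. As $\dim E=\dim F$, the operator is determined, and $\cA_P\simeq\Fin(M)$ as $\fg$-modules by Corollary \ref{maximal}.

Over $S(\fu)$, the simple module $M(F)$ is free while $V^*\otimes M$ is a torsion module. So there is no nonzero $\fg$-morphism from the first to the second, and
\[
\Hom_\fg(V,\Fin(M))=\Hom_\fg(M,V^*\otimes M)=\Hom_\fg(M(E),V^*\otimes M).
\]
The dimension of the last space is the multiplicity of the head of $M(E)$ in $V^*\otimes M$. This is the number of copies of $M(E)$ in a Verma flag of $V^*\otimes M(E)$, minus their number in a Verma flag of $V^*\otimes M(F)$. These numbers are $\dim\Hom_{\fg_0}(E^*,V^*\otimes E^*)$ and $\dim\Hom_{\fg_0}(E^*,V^*\otimes F^*)$, which proves (2).

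We now prove (1) and (3). In case (i), and in case (iii) with $k=0$, either $P$ is determined or $M$ is finite-dimensional. So $P$ has no gauge freedom and is of finite symmetry type. The highest weight of $M$ is maximal in its linkage class, and (K1) applies.

In case (ii), the block of $\cO^\fp$ has two simple modules, one of which is $M(F)$. The torsion module $M$ is therefore simple. Its Gelfand--Kirillov dimension is $n-1=\delta$, and Lemma \ref{small} applies.

There remains case (iii) with $k\geq1$. If $n$ is odd, exactness of the resolution embeds $M$ into the free module $M(E_{k-1})$. So $tM=0$ and there is nothing to prove. Let $n$ be even, and let $P$ not be of Maxwell type. We claim that $tM$ is zero or simple of Gelfand--Kirillov dimension $\delta$.

Label the Dynkin diagram by $s_1,\dots,s_{m-1},s_+,s_-$. Then $w_j=s_1\cdots s_j$ for $j<m$ and $w_m^\pm=s_1\cdots s_{m-1}s_\pm$. For $j>m$, a reduced expression of $w_j$ contains the commuting pair $s_+s_-$. By (K2), the infinite-dimensional simple torsion modules of the block are the $L_{w_j}$ with $1\leq j\leq m$. The composition factors of $\Delta_{w_k}$ are its head, once, and modules $L_{w_j}$ with $j>k$. This proves the claim for $k\geq m$.

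Let $k<m$. The list contains no operator from $E_{k-1}$ to $F$, so $P$ vanishes on the image of $E_{k-1}\to E_k$. Hence $P$ has gauge freedom, $tM\neq M$, and the head of $M$ does not occur in $tM$. The same argument shows that the operators of Maxwell type have gauge freedom. Next, $T_s\Delta_{w_k}\neq0$ only if $s$ is the last letter of a representative of length $k$ or $k+1$. The representatives of lengths $1$ to $m$ have pairwise distinct last letters. So $tM$ can only contain the factors $L_{w_{k+1}}$, each at most once since the lengths differ by one. There is one such factor if $k<m-1$. If $k=m-1$ there are two, but then $F=E_m^\pm$, and the head of $M(F)$ does not occur in $M$. The claim is proved.

Assertion (3) now follows from Proposition \ref{layers} and Lemma \ref{small}. If $P$ has no gauge freedom, then $M=tM$ is simple, and (1) follows from Corollary \ref{maximal} and Lemma \ref{small}.
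\end{proof}

\begin{rmk}
Assertion {\rm(2)} covers all the conformal powers of the Laplacian and of the Dirac operator, and the Rarita--Schwinger operator. For operators of Maxwell type, Proposition \ref{layers} shows that the symmetries act on $tM$ by $\fg$-finite endomorphisms. We have not determined which of these occur.
\end{rmk}

\subsection{Symmetries which are not generated by $\fg$}
Theorem \ref{scalar} and Theorem \ref{conformal}(1) suggest that $\U(\fg)\to\cA_P$ might be onto for every operator of finite symmetry type between irreducible bundles over a $|1|$-graded geometry. This is false.

On the Grassmannian of planes in $\mathbb R^5$, write the cotangent bundle as $A\otimes B$, where $A$ has rank two and $B$ has rank three. Let $S_{21}$ be the Schur functor of the partition $(2,1)$.

\begin{thm}\label{counter}
The component
\[
P:\Gamma(S^2A\otimes\Lambda^2B)\longrightarrow\Gamma(S_{21}A\otimes S_{21}B)
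\]
of the exterior derivative on two-forms is of finite symmetry type, and $\U(\mathfrak{sl}_5)\to\cA_P$ is not onto.
\end{thm}
\begin{proof}
The crossed root is $\alpha_2$, and $\lambda=0$. Put $x=s_2s_3$ and $y=xs_4$. Then $\hat P$ is the nonzero standard morphism $\Delta_{xs_1}\to\Delta_x$. By the multiplicity rule for Grassmannians \cite{LS81,BS11}, $\Delta_x$ has exactly four composition factors, namely $L_x$, $L_y$, $L_{xs_1}$ and $L_{ys_1}$.

The highest weight module $T_{s_1}\Delta_x\simeq T_{s_1}\Delta_{xs_1}$ has head $T_{s_1}L_{xs_1}$. This head does not occur in the quotient $T_{s_1}M$, so $T_{s_1}M=0$. Thus neither $L_{xs_1}$ nor $L_{ys_1}$ occurs in $M$. On the other hand, $L_y$ does not occur in $\Delta_{xs_1}$. We get an exact sequence
\[
0\to L_y\to M\to L_x\to0,
\]
which does not split since $M$ is a highest weight module. By (K2), both factors have Gelfand--Kirillov dimension $4$, whereas $\dim\fu=6$. So $P$ is of finite symmetry type by Corollary \ref{maximal}.

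Write $\theta_i$ for $\theta_{s_i}$. The functor $\theta_3$ kills $L_y$ but not $L_x$, and $\theta_4$ kills $L_x$ but not $L_y$. The cokernel of the adjunction map $\theta_3M\to M$ is killed by $\theta_3$, so this map is onto. Likewise $M\to\theta_4M$ is injective. Their composition is a nonzero map $\theta_3L_x\to\theta_4L_y$. Both modules are self-dual, so there is also a nonzero map $\theta_4L_y\to\theta_3L_x$. Setting $\theta=\theta_3\theta_4$, we get $\Hom_\fg(\theta L_y,L_x)\neq0$ by adjunction.

Consider the natural maps
\[
\Hom_\fg(\theta M,M)\longrightarrow\Hom_\fg(\theta L_y,M)\longrightarrow\Hom_\fg(\theta L_y,L_x).
\]
The first is bijective because $\theta_4L_x=0$. The second is bijective by adjunction, because $\theta_3L_y=0$. Now $\theta$ is a direct summand of the tensor product with some finite-dimensional module $V$. Hence there is a $\fg$-morphism $V\otimes M\to M$ which does not map $V\otimes L_y$ into $L_y$. It provides an element of $\Fin(M)$ which does not preserve the submodule $L_y$. Such an element does not come from $\U(\fg)$.
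\end{proof}

\end{document}
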